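\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The asymptotic Plateau problem for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nonlocal minimal surfaces can be prescribed at infinity on every non-amenable manifold of bounded geometry, the datum being assigned on the Floyd boundary. The same holds for classical area-minimizing boundaries.

In hyperbolic space of any dimension, a star-shaped datum spans only one nonlocal minimal surface, which is a radial graph with no singular points. Moreover, all the surfaces spanning a $C^1$ datum are $C^1$ up to the sphere at infinity and meet it orthogonally.

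The main tools are a growth estimate for the volume of minimizers and a separation estimate obtained from supconvolutions of variable radius.
\end{abstract}

\subjclass[2020]{49Q05, 35R11, 53A10, 53C23}
\keywords{Nonlocal minimal surfaces, asymptotic Plateau problem, Floyd boundary.}

\maketitle

\section{Introduction}

Our subject is the existence and the shape of complete nonlocal minimal surfaces whose boundary is assigned at infinity.

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$, with distance $d$ and heat kernel $p_t$. We always assume that $M$ has bounded geometry, that is, bounded sectional curvature and positive injectivity radius. Given $s\in(0,1)$ and disjoint sets $A$ and $B$, let
$$K(x,y):=\int_0^\infty \frac{p_t(x,y)}{t^{1+s/2}}\,dt,\qquad
L(A,B):=\iint_{A\times B}K(x,y)\,d\vol(x)\,d\vol(y).$$
The $s$-perimeter of $E\subseteq M$ in a bounded open set $\Omega$ is
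$$\Per_s(E,\Omega):=L(E\cap\Omega,E^c)+L(E\setminus\Omega,\Omega\setminus E).$$
In $\R^n$ this is a multiple of the functional of \cite{CRS}. On manifolds, it is the functional studied in \cite{CFS}. We also allow the value $s=1$, by setting $\Per_1(E,\Omega):=|D\chi_E|(\overline\Omega)$ for sets of locally finite perimeter.

A set $E$ is $s$-minimal in $\Omega$ if $\Per_s(E,\Omega)$ is finite and cannot be lowered by changing $E$ inside $\Omega$. It is $s$-minimal in $M$ if this holds for every bounded open $\Omega$.

Sets are considered up to null sets. We write $\spt E$ for the closed set of points all of whose neighborhoods meet $E$ in positive measure, and $\partial E:=\spt E\cap\spt E^c$.\medskip

In $\R^n$, much is known about the regularity of $s$-minimal sets \cite{CRS,SV,FV,Th}, their singularities \cite{dPW,Pa}, and the case of graphs \cite{DSV,CC}. On closed manifolds, there is a min-max theory \cite{CFS}. In negative curvature, the basic existence question is the asymptotic Plateau problem. For the classical area, it was solved in the hyperbolic space $\HH^n$ by Anderson \cite{An}, and in Gromov hyperbolic Hadamard manifolds of bounded geometry by Lang \cite{La}, following \cite{BL}. See also \cite{Mr} for Cayley graphs of hyperbolic groups. To our knowledge, the problem had not been solved for the $s$-perimeter, even in $\HH^n$. The closest nonlocal result that we know of is the construction of layer solutions for the fractional Laplacian of $\HH^n$ in \cite{GSS}.\medskip

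We assign the datum on the boundary introduced in \cite{Fl}. Fix $o\in M$ and a continuous, nonincreasing, integrable function $f:[0,\infty)\to(0,\infty)$. Let $\varrho$ be the distance obtained by multiplying the length element of $M$ by $f(d(o,\cdot))$. The completion of $(M,\varrho)$ is compact, and the added points form the \emph{Floyd boundary} $\partial_\infty M$.

For $M=\HH^n$ and $f(r)=1/(2\cosh^2(r/2))$, the completion is the closed Poincar\'e ball. If $M$ is Gromov hyperbolic and $f(r)=e^{-\gamma r}$ with $\gamma>0$ small, then $\partial_\infty M$ is the Gromov boundary (see \cite{BHK}). Large Floyd boundaries also occur without hyperbolicity, for instance for relatively hyperbolic groups (see \cite{Ge}).

Let $\partial_\infty E$ be the set of points of $\partial_\infty M$ at which $\spt E$ accumulates. Given an open set $D\subseteq\partial_\infty M$, we say that $E$ \emph{spans} $D$ if
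\begin{equation}\label{span}
\partial_\infty E=\overline D\qquad\text{and}\qquad \partial_\infty(E^c)=\partial_\infty M\setminus D.
\end{equation}
Finally, $M$ is \emph{non-amenable} if its Cheeger constant is positive. Examples are the Hadamard manifolds of pinched negative curvature and, by \cite{Br}, the universal covers of closed manifolds with non-amenable fundamental group.

Our first result solves the problem on all these manifolds:

\begin{theorem}\label{EXIST}
Let $M$ be non-amenable and of bounded geometry, and let $s\in(0,1]$. Let $D\subseteq\partial_\infty M$ be the interior of its own closure.

Then there exists an $s$-minimal set $E$ in $M$ which spans $D$. Moreover, the points of $\partial_\infty M$ at which $\partial E$ accumulates are exactly those of $\partial D$.
\end{theorem}

No sign of the curvature, no convexity at infinity and no hyperbolicity is required. In this generality, the statement appears to be new for $s=1$ as well. An analogous result for harmonic functions on groups is in \cite{Ka}.

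Non-amenability cannot simply be dropped. Indeed, consider $\R\times S^{n-1}$ with the metric $dt^2+(2+\tanh t)^2g_{S^{n-1}}$, whose Floyd boundary has two points. A set spanning one of them has compact boundary, and a translation towards the thin end lowers its classical perimeter.

The difficulty in Theorem~\ref{EXIST} is to prevent the solutions on large domains from forgetting their data. In \cite{An} this is done with convex barriers, which are not available here. We show instead that the volume of a minimizer triples whenever one enlarges a region by a fixed distance. This forces every far point of the minimizer to be $\varrho$-close to the exterior datum.\medskip

In hyperbolic space we can describe the solutions. We use the model $\HH^n=\{x\in\R^n: x_n>0\}$, whose boundary at infinity is $\R^{n-1}\cup\{\infty\}$, and we let $S^{n-1}_+:=S^{n-1}\cap\HH^n$.

\begin{theorem}\label{GRAPH}
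Let $n\ge2$, $s\in(0,1)$, $\varphi\in C(S^{n-2})$ and
$$D:=\{t\theta:\ \theta\in S^{n-2},\ 0\le t<e^{\varphi(\theta)}\}\subset\R^{n-1}.$$
Then exactly one $s$-minimal set $E$ in $\HH^n$ spans $D$, and
\begin{equation}\label{radial}
E=\{t\theta:\ \theta\in S^{n-1}_+,\ 0<t<e^{v(\theta)}\}.
\end{equation}
The function $v$ is continuous on $\overline{S^{n-1}_+}$, equals $\varphi$ on the equator, and belongs to $C^{1,\alpha}_{\rm loc}(S^{n-1}_+)$ for some $\alpha=\alpha(n,s)>0$.
\end{theorem}

We point out that $\varphi$ is merely continuous. There is also no restriction on the dimension, although singular $s$-minimal cones exist in $\R^8$ for every $s$ (see \cite{dPW}).

In bounded domains, nonlocal minimal surfaces may stick to the boundary (see \cite{DSV2}). At infinity their behavior is instead the classical one, whether or not the datum is star-shaped:

\begin{theorem}\label{BDRY}
Let $s\in(0,1)$ and let $D\subset\R^{n-1}$ be a nonempty bounded open set of class $C^1$. Let $E$ be any $s$-minimal set in $\HH^n$ which spans $D$.

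Then, near $\partial D$, the set $\partial E\cup\partial D$ is a $C^1$ hypersurface with boundary $\partial D$, and it meets $\{x_n=0\}$ orthogonally. In particular, the singular points of $\partial E$ lie in a compact subset of $\HH^n$.
\end{theorem}

Theorems~\ref{GRAPH} and~\ref{BDRY} are the nonlocal counterparts of the results of Hardt and Lin \cite{HL} (see also \cite{GS}). We do not address interior regularity beyond $C^{1,\alpha}$.

The main step towards the regularity in Theorem~\ref{GRAPH} is Proposition~\ref{SEP}, which bounds the distance between two ordered minimizers from below by the volume between them. Supconvolutions of constant radius were used to compare nonsmooth minimal surfaces in \cite{CaCo}, and nonlocal ones in \cite{DSV}. We let the radius vary, as Caffarelli \cite{Caf} did for free boundaries and Korevaar \cite{Ko} did for graphs of prescribed mean curvature. This takes the place of the Harnack inequality for Jacobi fields on which the Euclidean gradient estimate of \cite{CC} is based.\medskip

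The plan is the following. Section~\ref{S:growth} contains the growth estimates, and Section~\ref{S:exist} the proof of Theorem~\ref{EXIST}. In Section~\ref{S:sep} we obtain the separation estimate. Section~\ref{S:graph} deals with uniqueness and the graph property, and Section~\ref{S:reg} completes the proofs of Theorems~\ref{GRAPH} and~\ref{BDRY}. The properties of $K$ that we use are checked in Appendix~\ref{APP}.

\section{Growth of the volume of an $s$-minimal set}\label{S:growth}

In this section and the next, $M$ and $s$ are as in Theorem~\ref{EXIST}, and $B_r(x)$ is a geodesic ball. The positive constants $c$ and $C$ depend only on $M$ and $s$.

For a bounded set $A$, let $P(A):=L(A,A^c)$ if $s<1$, and let $P(A)$ be the classical perimeter if $s=1$. We also set
$$\omega(R):=\sup_{x\in M}\int_M\min\Big\{1,\frac{d(x,y)}R\Big\}K(x,y)\,d\vol(y)$$
if $s<1$, and $\omega(R):=1/R$ if $s=1$. By Lemma~\ref{A1},
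\begin{gather}
P(A)\ge c\max\big\{\vol(A),\,\vol(A)^{\frac{n-s}n}\big\},\label{iso}\\
\omega(R)\le CR^{-s}\ \text{ for }R\le1,\qquad\lim_{R\to\infty}\omega(R)=0.\label{omega}
\end{gather}
Given $U\subseteq M$ and $R>0$, we write $U_R:=\{x:\dist(x,U)<R\}$.

\begin{lemma}\label{CUT}
Let $E$ be $s$-minimal in a bounded open set $\Omega$. Let $U$ be bounded and measurable, and assume that $E\cap U_R\subseteq\Omega$ up to a null set. Then $m:=\vol(E\cap U)$ satisfies
$$\max\big\{m,\,m^{\frac{n-s}n}\big\}\le C\,\omega(R)\,\vol(E\cap U_R).$$
\end{lemma}

\begin{proof}
For $t\in(0,R)$, let $A_t:=E\cap U_t$. Since $\vol(A_t)\ge m$, by \eqref{iso} it is enough to show that
\begin{equation}\label{aver}
\frac1R\int_0^RP(A_t)\,dt\le2\,\omega(R)\vol(E\cap U_R).
\end{equation}
The set $E\setminus A_t$ is a competitor for $E$ in $\Omega$. If $s<1$, this gives $L(A_t,E^c)\le L(A_t,E\setminus A_t)$, and so
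$$P(A_t)\le2L(A_t,E\setminus A_t)\le 2L(A_t,M\setminus U_t).$$
Given $x$ and $y$, the values $t\in(0,R)$ for which $x\in U_t$ and $y\notin U_t$ form a set of measure at most $\min\{R,d(x,y)\}$. Hence \eqref{aver} follows from Fubini's Theorem.

If $s=1$, let $b(t)$ be the $(n-1)$-dimensional measure of the set of density points of $E$ at distance $t$ from $U$. For almost every $t$ we have $P(A_t)=|D\chi_E|(U_t)+b(t)$, and the same competitor gives $|D\chi_E|(U_t)\le b(t)$. Then \eqref{aver} follows from the coarea formula.
\end{proof}

For small $R$, we recover the density estimate of \cite{CRS} in our setting:

\begin{corollary}\label{DENS}
Let $E$ be $s$-minimal in $\Omega$, $x\in\spt E$ and $r\in(0,1]$. If $E\cap B_r(x)\subseteq\Omega$ up to a null set, then $\vol(E\cap B_r(x))\ge c_0r^n$, with $c_0=c_0(M,s)>0$.
\end{corollary}

\begin{proof}
Let $r_k:=(1+2^{-k})r/2$ and $m_k:=r^{-n}\vol(E\cap B_{r_k}(x))$. We use Lemma~\ref{CUT} with $U:=B_{r_{k+1}}(x)$ and $R:=r_k-r_{k+1}$. By \eqref{omega},
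$$m_{k+1}\le\big(C\,2^{ks}m_k\big)^{\frac n{n-s}}.$$
If $m_0$ is small enough, this implies that $m_k\to0$. Then $E\cap B_{r/2}(x)$ is null, contradicting $x\in\spt E$.
\end{proof}

If $E$ is $s$-minimal in $M$, Corollary~\ref{DENS} applies to both $E$ and $E^c$. By Lebesgue's Density Theorem, $\partial E$ is then a null set. In this case we represent $E$ by the open set $M\setminus\spt E^c$. With this choice $\overline E=\spt E$, and $E$ is the interior of $\overline E$.

For large $R$, Lemma~\ref{CUT} and \eqref{omega} give at once:

\begin{corollary}\label{TRIPLE}
There exists $R_0=R_0(M,s)\ge1$ such that, under the assumptions of Lemma~\ref{CUT} with $R=R_0$,
$$\vol(E\cap U_{R_0})\ge3\vol(E\cap U).$$
\end{corollary}

We can now locate a minimizer in terms of its exterior datum. It is essential that the estimate does not depend on $\Omega$.

\begin{proposition}\label{TRAP}
There exist $\eps$, $r_1$, $C>0$, depending only on $M$ and $s$, with the following property. Let $E$ be $s$-minimal in a bounded open set $\Omega$, and let $x\in\spt E$ with $d(o,x)\ge r_1$. Then there exists $y\in\spt(E\setminus\Omega)$ such that
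$$\varrho(x,y)\le C\int_{\eps d(o,x)}^\infty f(t)\,dt.$$
\end{proposition}

\begin{proof}
By volume comparison, there is $\beta>0$ such that $\vol(B_t(o))\le e^{\beta t}$ for all $t\ge1$. We fix $\eps\in(0,1/8)$ with $16\beta\eps R_0<\log2$. Then we fix $r_1\ge R_0/\eps$ so large that
\begin{equation}\label{choice}
e^{4\beta\eps r}\le c_0\,2^{r/(4R_0)}\qquad\text{for all }r\ge r_1.
\end{equation}
Let $Z:=\spt E$ and $Y:=\spt(E\setminus\Omega)\subseteq Z$. We claim that, if $r\ge r_1$ and $x\in Z\setminus B_r(o)$, then
\begin{equation}\label{step}
\text{there exists $y\in Y\cup\big(Z\setminus B_{2r}(o)\big)$ with $\varrho(x,y)\le Crf(2\eps r)$.}
\end{equation}
To see this, define
$$U^0:=Z\cap B_1(x),\qquad N^k:=(U^k)_{R_0},\qquad U^{k+1}:=(Z\cap N^k)\setminus B_{4\eps r}(o).$$
Each point of $N^k$ is joined to $x$ by at most $k+2$ geodesic segments of length less than $R_0$, all starting outside $B_{4\eps r}(o)$. These segments avoid $B_{2\eps r}(o)$. Therefore
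\begin{equation}\label{chain}
d(x,y)<(k+2)R_0\quad\text{and}\quad\varrho(x,y)\le(k+2)R_0\,f(2\eps r)\qquad\text{for all }y\in N^k.
\end{equation}
Let $k_1$ be the least nonnegative integer with $c_02^{k_1}>e^{2\beta r}$. Then $k_1\le Cr$. If $N^k$ meets $Y$ for some $k\le k_1$, then \eqref{step} follows from \eqref{chain}.

Otherwise, $E\cap N^k\subseteq\Omega$ up to a null set for all $k\le k_1$. Let $m_k:=\vol(E\cap U^k)$. Since $B_1(x)\subseteq N^0$, Corollary~\ref{DENS} gives $m_0\ge c_0$. By Corollary~\ref{TRIPLE},
$$m_{k+1}\ge3m_k-\vol\big(N^k\cap B_{4\eps r}(o)\big).$$
If $k\le r/(4R_0)$, then $N^k\subseteq B_{r/2}(x)$ by \eqref{chain}, so the last term vanishes. If $k>r/(4R_0)$, that term is at most $c_02^k$, by \eqref{choice}. By induction, $m_k\ge c_02^k$ for all $k\le k_1$.

In particular, $m_{k_1}>\vol(B_{2r}(o))$. So $U^{k_1}$, which is contained in $Z\cap N^{k_1}$, has a point outside $B_{2r}(o)$. This and \eqref{chain} prove \eqref{step}.

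Now let $r:=d(o,x)$ and apply \eqref{step} repeatedly, with the radii $r$, $2r$, $4r,\dots$. Since $\Omega$ is bounded and $Z\setminus\overline\Omega\subseteq Y$, after finitely many steps we reach a point $y\in Y$. As $f$ is nonincreasing,
$$\varrho(x,y)\le C\sum_{j\ge0}2^jr\,f(2^{j+1}\eps r)\le\frac C\eps\int_{\eps r}^\infty f(t)\,dt.\qedhere$$
\end{proof}

\section{Existence and proof of Theorem~\ref{EXIST}}\label{S:exist}

We solve the problem on an exhaustion of $M$, and we use Proposition~\ref{TRAP} to retain the datum in the limit.

\begin{proof}[Proof of Theorem~\ref{EXIST}]
Let $D':=\partial_\infty M\setminus D$. We may assume that $D$ and $D'$ are nonempty, since otherwise $\varnothing$ or $M$ is a solution.

Take a locally finite cover of $M$ by balls $B_\delta(z_i)$, with $\delta$ less than the injectivity radius. Let $G$ be the union of those balls for which $\varrho(z_i,\overline D)\le\varrho(z_i,D')$. This set has locally finite perimeter. The $\varrho$-diameters of the balls tend to zero at infinity, and $\overline D$ and $D'$ are closed sets covering $\partial_\infty M$. Hence
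\begin{equation}\label{datum}
\partial_\infty G\subseteq\overline D\qquad\text{and}\qquad\partial_\infty(G^c)\subseteq D'.
\end{equation}

Let $\Omega_j$ be an exhaustion of $M$ by smooth bounded open sets. We claim that there are sets $E_j$, $s$-minimal in $\Omega_j$ and equal to $G$ outside $\Omega_j$, and that a subsequence converges almost everywhere to an $s$-minimal set $E$ in $M$.

For $s=1$ this is classical (see \cite{Ma}). For $s<1$ we argue as in \cite{CRS}. If $\Omega$ is smooth and bounded, then \eqref{omega} gives
$$P(\Omega)\le\int_\Omega\omega\big(\dist(x,\partial\Omega)\big)\,d\vol(x)<\infty.$$
So $G\setminus\Omega_j$ has finite $s$-perimeter in $\Omega_j$. By \eqref{lower}, the $s$-perimeter controls the $W^{s,1}$ seminorm of the characteristic function on small balls, which gives compactness in $L^1$. It is also lower semicontinuous, by Fatou's Lemma. Thus $E_j$ exists.

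For smooth $\Omega\subseteq\Omega_j$, a comparison with $E_j\setminus\Omega$ shows that $\Per_s(E_j,\Omega)\le P(\Omega)$. This provides a limit $E$ with $\Per_s(E,\Omega)<\infty$. If $F$ agrees with $E$ outside $\Omega$, let $F_j:=(F\cap\Omega)\cup(E_j\setminus\Omega)$. Then
\begin{equation}\label{closure}
\Per_s(E_j,\Omega)\le\Per_s(F_j,\Omega)\le\Per_s(F,\Omega)+L\big(\Omega,(E_j\triangle E)\setminus\Omega\big).
\end{equation}
The last term tends to zero by dominated convergence, since $P(\Omega)<\infty$. Hence $E$ is $s$-minimal in $M$, as claimed.

Now let $x\in\spt E$ with $d(o,x)>r_1$. There are points $x_j\in\spt E_j$ converging to $x$. Proposition~\ref{TRAP} associates with them points $y_j\in\spt(G\setminus\Omega_j)$. These leave every compact set, so by \eqref{datum} a subsequence converges to a point of $\overline D$. We conclude that
$$\varrho(x,\overline D)\le C\int_{\eps d(o,x)}^\infty f(t)\,dt.$$
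As $f$ is integrable, $\partial_\infty E\subseteq\overline D$. The same argument for the complements gives $\partial_\infty(E^c)\subseteq D'$.

The closed sets $\partial_\infty E$ and $\partial_\infty(E^c)$ cover $\partial_\infty M$. So the first one contains $\overline D$. The second one contains the closure of $\partial_\infty M\setminus\overline D$, which is $D'$ by our assumption on $D$. This proves \eqref{span}.

By \eqref{span}, $\partial E$ can only accumulate on $\overline D\cap D'=\partial D$. Conversely, each $\xi\in\partial D$ is the limit of points $x_j\in\spt E$ and of points $y_j\in\spt E^c$. We join $x_j$ to $y_j$ by paths in $M$ whose $\varrho$-length tends to zero. By connectedness each path meets $\partial E$, and so $\partial E$ accumulates at $\xi$.
\end{proof}

\section{Supconvolutions of variable radius and a separation estimate}\label{S:sep}

From now on $M=\HH^n=\{x_n>0\}$ and $s\in(0,1)$. Balls, $\dist$ and the measure $|\cdot|$ are Euclidean, while $d$ and $\vol$ remain hyperbolic. Complements and closures of subsets of $\HH^n$ are taken in $\HH^n$.

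Let $q(x,y):=|x-y|/\sqrt{x_ny_n}=2\sinh(d(x,y)/2)$. By Lemma~\ref{A2}, the density of the interaction $L$ with respect to $dx\,dy$ is
\begin{equation}\label{J}
J(x,y):=\frac{K(x,y)}{(x_ny_n)^n}=\frac{a(q(x,y))\,(x_ny_n)^{\frac{s-n}2}}{|x-y|^{n+s}},
\end{equation}
where $a$ is positive and locally Lipschitz on $[0,\infty)$. By the same lemma, for $\delta\in(0,1)$,
\begin{equation}\label{shift}
\int_{\{d(x,y)>\delta\}}|K(\tilde x,y)-K(x,y)|\,d\vol(y)\le C_\delta\,d(x,\tilde x)\qquad\text{if }d(x,\tilde x)\le\delta/2.
\end{equation}
Whenever the limit exists, we set
$$H_E(x):=\lim_{\delta\to0}\int_{\HH^n\setminus B_\delta(x)}\big(\chi_{E^c}(y)-\chi_E(y)\big)J(x,y)\,dy.$$
By \eqref{J}, on compact subsets of $\HH^n$ we have
\begin{equation}\label{freeze}
J(x,y)=a(0)\,x_n^{s-n}\,|x-y|^{-n-s}+O\big(|x-y|^{1-n-s}\big),
\end{equation}
and the remainder is integrable. So, if $B$ is a ball compactly contained in $\HH^n$ and $x\in\partial B$, the limit defining $H_B(x)$ exists locally uniformly in $(B,x)$. By \eqref{shift}, it is continuous in $(B,x)$.

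We first need the Euler--Lagrange inequality of \cite{CRS} for this kernel. The proof adapts the calibration argument of \cite{Cab}.

\begin{lemma}\label{EL}
Let $E$ be $s$-minimal in $\HH^n$. Let $B\subseteq E$ be a ball and $x_0\in\partial B\cap\partial E$. Then $H_E(x_0)$ exists and belongs to $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $B':=B_\rho(z)\subset B$ be a smaller ball tangent to $B$ at $x_0$. For small $t>0$, let $A:=B_{\rho+t}(z)\setminus E$. This set has positive measure, and it shrinks to $x_0$ as $t\to0$. Also,
$$P(A)\le L(A,E)+P(B_{\rho+t}(z))<\infty.$$
For $x\in A$, let $B^x:=B_{|x-z|}(z)$. The function $\tau(x,y):={\rm sign}(|y-z|-|x-z|)$ is antisymmetric, so the pairs in $A\times A$ cancel and
$$\int_AH_{B^x}(x)\,dx=\int_A\int_{A^c}\tau(x,y)J(x,y)\,dy\,dx.$$
If $x\in A$ and $y\in E^c\setminus A$, then $\tau(x,y)=1$. Consequently, the right hand side equals
$$L(A,E^c\setminus A)-L(A,E)+2\int_A\int_{E\setminus B^x}J(x,y)\,dy\,dx.$$
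Comparing $E$ with $E\cup A$, we see that $L(A,E)\le L(A,E^c\setminus A)$. Hence there is $x\in A$ such that
$$2\int_{E\setminus B^x}J(x,y)\,dy\le H_{B^x}(x).$$
We let $t\to0$ and use Fatou's Lemma, to get $2\int_{E\setminus B'}J(x_0,y)\,dy\le H_{B'}(x_0)$. The difference of these two finite quantities is $H_E(x_0)$.
\end{proof}

The separation estimate is stated at a fixed point. It can be moved to any other point by horizontal translations and dilations, which are isometries of $\HH^n$.

\begin{proposition}\label{SEP}
Let $p:=4e_n$. Let $E$ and $F$ be $s$-minimal in $\HH^n$, with $\overline E\subseteq F$. Then
$$\dist\big(\overline E\cap B_{1/2}(p),\,F^c\big)\ge c\,\big|(F\setminus E)\cap B_1(p)\big|,$$
where $c>0$ depends only on $n$ and $s$.
\end{proposition}

\begin{proof}
Let $B:=B_1(p)$ and $\eta(x):=(1-|x-p|^2)_+^2$. Then $\eta\in C^{1,1}(\R^n)$ and $|\nabla\eta|\le4\sqrt\eta$. We enlarge $E$ by balls of radius proportional to $\eta$, until we reach $F^c$. That is, we define
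$$\eps:=\inf\left\{\frac{|x-y|}{\eta(x)}:\ x\in\overline E\cap B,\ y\in F^c\right\}.$$
Since $\eta\ge1/2$ in $B_{1/2}(p)$, it suffices to prove that
\begin{equation}\label{goal}
|(F\setminus E)\cap B|\le C\eps.
\end{equation}
For this, we may assume that $\eps$ is smaller than a constant depending on $n$ and $s$.

The compact set $\overline E\cap\overline B$ is at positive distance from $F^c$. So $\eps>0$, and the infimum is attained at some $x_0\in\overline E\cap B$ and $y_0\in F^c$. We set
$$\eta_0:=\eta(x_0),\qquad g:=\nabla\eta(x_0),\qquad\nu:=\frac{y_0-x_0}{\eps\eta_0}\in S^{n-1}.$$
The ball $B_{\eps\eta_0}(x_0)$ lies in $F$ and touches $\partial F$ at $y_0$. The open set $\{x:|x-y_0|<\eps\eta(x)\}$ is disjoint from $\overline E$. Its boundary passes through $x_0$ and is smooth there, since $\nu+\eps g\ne0$. Thus Lemma~\ref{EL} applies to $F$ and to the complement of $E$, and gives
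\begin{equation}\label{signs}
H_E(x_0)\le0\le H_F(y_0).
\end{equation}

To compare these two quantities, we construct a map which sends $E$ into $F$ and whose differential at $x_0$ is a similarity. Let $\lambda:=|\nu+\eps g|$. Let $Q$ be a rotation taking $(\nu+\eps g)/\lambda$ to $\nu$, with $|Q-I|\le C\eps|g|$. We write $\lambda Q=I+\eps T$. Then
$$|T|\le C\sqrt{\eta_0}\qquad\text{and}\qquad\nu\cdot Th=g\cdot h\quad\text{for all }h\in\R^n.$$
With $h:=x-x_0$, let $W(x):=\eta_0\nu+Th$. Using $\sqrt{1+u}\le1+u/2$ and then $\eta\in C^{1,1}$, we find
\begin{equation}\label{W}
|W(x)|\le\eta_0+g\cdot h+\frac{|Th|^2}{2\eta_0}\le\eta(x)+C_1|h|^2.
\end{equation}
Let $\ell:=\sqrt{\eta_0/\Lambda}$. Here $\Lambda>2C_1$ is a dimensional constant, so large that $|Th|\le\eta_0/2$ for $|h|\le\ell$. Define
$$V(x):=\Big(1-\frac{|h|^2}{\ell^2}\Big)_+W(x),\qquad\Phi(x):=x+\eps V(x).$$
If $0<|h|<\ell$, then $|W(x)|\ge\eta_0/2$, and \eqref{W} gives
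\begin{equation}\label{Vsmall}
|V(x)|\le|W(x)|-\frac\Lambda2|h|^2<\eta(x).
\end{equation}
In particular $B_\ell(x_0)\subseteq B$. Moreover, $V$ is Lipschitz with constant at most $C$, and almost everywhere
\begin{equation}\label{Vtaylor}
|V(x)-W(x)|\le C|h|^2,\qquad|DV(x)-T|\le C|h|.
\end{equation}
Both for $|h|<\ell$ and for $|h|>\ell$, these bounds follow directly from $\eta_0\le C\ell^2$ and $|T|\le C\ell$.

As $\eps$ is small, $\Phi$ is a bi-Lipschitz map of $\R^n$. It is the identity outside $B$, it maps $B$ onto itself, and $\Phi(x_0)=y_0$. By \eqref{Vsmall}, the definition of $\eps$ and the inclusion $\overline E\subseteq F$,
\begin{equation}\label{incl}
\Phi\big(\overline E\setminus\{x_0\}\big)\subseteq F.
\end{equation}

We claim that $\mu:=\lambda^{-s}(y_{0,n}/x_{0,n})^{s-n}$ satisfies
\begin{equation}\label{kernels}
\int_{\HH^n}\big|J(y_0,\Phi(x))\det D\Phi(x)-\mu J(x_0,x)\big|\,dx\le C\eps.
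\end{equation}
Indeed, let $x\in B_2(p)$. Since $\Phi(x)-y_0=\lambda Qh+\eps(V(x)-W(x))$, we deduce from \eqref{Vtaylor} that
\begin{equation}\label{dist}
|\Phi(x)-y_0|=\lambda|h|\,\big(1+O(\eps|h|)\big),\qquad\det D\Phi(x)=\lambda^n\big(1+O(\eps|h|)\big).
\end{equation}
Since $V_n(x)/x_n$ is Lipschitz, we also have
$$\frac{\Phi_n(x)}{x_n}=\frac{y_{0,n}}{x_{0,n}}\,\big(1+O(\eps|h|)\big).$$
The numbers $\lambda$ and $y_{0,n}/x_{0,n}$ are both $1+O(\eps)$. Hence $q(y_0,\Phi(x))=q(x_0,x)+O(\eps|h|)$. Inserting all this into \eqref{J}, we obtain
$$J(y_0,\Phi(x))\det D\Phi(x)=\mu J(x_0,x)\big(1+O(\eps|h|)\big).$$
As $s<1$, the contribution of $B_2(p)$ to \eqref{kernels} is at most $C\eps$. Outside $B_2(p)$ the map $\Phi$ is the identity, and the same bound follows from \eqref{shift}, because $\mu=1+O(\eps)$ and $d(x_0,y_0)\le C\eps$. This proves \eqref{kernels}.

By \eqref{dist}, the sets $\Phi(B_\delta(x_0))$ and $B_{\lambda\delta}(y_0)$ differ only within a spherical shell of thickness $C\delta^2$. The integral of $J(y_0,\cdot)$ over this shell is $O(\delta^{1-s})$. Thus we may change variable in the principal value, and \eqref{kernels} and \eqref{signs} give
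$$H_{\Phi(E)}(y_0)\le\mu H_E(x_0)+C\eps\le C\eps.$$
Then, by \eqref{incl} and \eqref{signs},
$$2\int_{F\setminus\Phi(E)}J(y_0,y)\,dy=H_{\Phi(E)}(y_0)-H_F(y_0)\le C\eps.$$
Finally, $J(y_0,\cdot)\ge c$ in $B$ and $\det D\Phi\le1+C\eps$. Hence
$$C\eps\ge|F\cap B|-|\Phi(E\cap B)|\ge|(F\setminus E)\cap B|-C\eps,$$
which is \eqref{goal}.
\end{proof}

\section{Uniqueness and graph property for star-shaped data}\label{S:graph}

We start with a comparison principle. It rests on the well known fact that two nonlocal minimizers cannot cross within a bounded set (compare with \cite{DSV2,DFV}).

\begin{lemma}\label{COMP}
Let $E$ and $F$ be $s$-minimal in $\HH^n$ and span $D_1$ and $D_2$, respectively. Assume that $D_1\ne\varnothing$ and $\overline{D_1}\subseteq D_2\ne\partial_\infty\HH^n$. Then $\overline E\subseteq F$.
\end{lemma}

\begin{proof}
By \eqref{span}, $A:=E\setminus F$ does not accumulate at infinity, so it is relatively compact in $\HH^n$. Comparing $E$ with $E\setminus A$, and $F$ with $F\cup A$, we get
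$$L(A,E^c)\le L(A,E\cap F)\qquad\text{and}\qquad L(A,F)\le L(A,E^c\cap F^c).$$
The left hand sides are finite, and their sum equals the sum of the right hand sides plus $2L(A,F\setminus E)$. Hence $L(A,F\setminus E)=0$.

As the sphere at infinity is connected, there is a point $\xi\in\partial D_1\subseteq D_2$. Small neighborhoods of $\xi$ do not meet $F^c$, and they meet $E^c$ in positive measure. So $|F\setminus E|>0$, and therefore $|A|=0$. That is, $\overline E\subseteq\overline F$.

The same applies to $\Psi(E)$, for every isometry $\Psi$ close to the identity, since $\Psi(\overline{D_1})\subseteq D_2$. Thus $\overline E$ lies in the interior of $\overline F$, which is $F$.
\end{proof}

We can now prove Theorem~\ref{GRAPH}, with Lipschitz in place of $C^{1,\alpha}$ regularity.

\begin{proposition}\label{LIP}
Let $D$ be as in Theorem~\ref{GRAPH}. Then exactly one $s$-minimal set $E$ spans $D$. It has the form \eqref{radial}, where $v$ is continuous on $\overline{S^{n-1}_+}$, equal to $\varphi$ on the equator, and locally Lipschitz in $S^{n-1}_+$.
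\end{proposition}

\begin{proof}
Existence follows from Theorem~\ref{EXIST}. For every $\lambda>1$ we have $\overline D\subseteq\lambda D$. So, if $E$ and $E'$ are solutions, Lemma~\ref{COMP} gives $\overline E\subseteq\lambda E'$. Letting $\lambda\to1$ and exchanging the two sets, we find $E=E'$. In addition,
\begin{equation}\label{mono}
\overline E\subseteq\lambda E\qquad\text{for all }\lambda>1.
\end{equation}
By \eqref{span}, $E$ contains a half-ball centered at the origin and is contained in a larger one. By \eqref{mono}, each ray from the origin then meets $\partial E$ exactly once. This gives \eqref{radial}, with $v$ bounded. By \eqref{span}, the set $\partial E\cup\partial D$ is closed in $\R^n$. So the extension of $v$ by $\varphi$ has closed graph, and it is continuous.

Now fix $z\in\partial E$ and let $\rho:=z_n/4$. By continuity, there are a neighborhood $\mathcal U$ of $z/|z|$ in $S^{n-1}_+$ and $\lambda_0>1$ such that
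$$te^{v(\theta)}\theta\in B_{\rho/2}(z)\qquad\text{for all }\theta\in\mathcal U\text{ and }t\in[1,\lambda_0].$$
In polar coordinates, this shows that
$$|(\lambda E\setminus E)\cap B_\rho(z)|\ge c_z(\lambda-1)\qquad\text{for all }\lambda\in(1,\lambda_0],$$
with $c_z>0$ independent of $\lambda$. In view of \eqref{mono}, we can apply Proposition~\ref{SEP} in $B_\rho(z)$, with $F:=\lambda E$. After reducing $c_z$, we obtain that, for all $\theta\in\mathcal U$, the ball of center $e^{v(\theta)}\theta$ and radius $c_z(\lambda-1)$ lies in $\lambda E$.

Given distinct and close $\theta$, $\theta'\in\mathcal U$, we choose $\lambda:=1+2c_z^{-1}e^{\max v}|\theta-\theta'|$. Then $e^{v(\theta)}\theta'\in\lambda E$, which means that
$$v(\theta)-v(\theta')<\log\lambda\le2c_z^{-1}e^{\max v}|\theta-\theta'|.\qedhere$$
\end{proof}

As a byproduct, we obtain the barriers needed at infinity. Given a ball $\Delta\subset\R^{n-1}$, let $\Delta^+$ be the half-ball of $\HH^n$ with the same center and radius.

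\begin{corollary}\label{HULL}
Let $E$ be $s$-minimal in $\HH^n$ and span a nonempty bounded set $D\subset\R^{n-1}$, which is the interior of its closure. If $\overline\Delta\subset D$, then $\Delta^+\subseteq E$. If $\overline\Delta\cap\overline D=\varnothing$, then $\Delta^+\cap\overline E=\varnothing$.
\end{corollary}

\begin{proof}
Consider the solution of Proposition~\ref{LIP} for $\varphi=0$. The inversion in the unit sphere is an isometry, and it takes the complement of this solution to another solution. By uniqueness $v=-v$, so $v=0$. Therefore every $\Delta^+$ is $s$-minimal and spans $\Delta$. The claims now follow from Lemma~\ref{COMP}, applied to $E$ and to its complement.
\end{proof}

\section{Regularity and proofs of Theorems~\ref{GRAPH} and~\ref{BDRY}}\label{S:reg}

We rely on two Euclidean results. For $E\subseteq\R^n$, let $H^0_E$ be defined as $H_E$, but integrating over $\R^n$ against $|x-y|^{-n-s}$. The first result is the Euclidean case of the main theorem of \cite{Mo}, which extends the improvement of flatness of \cite{CRS}.

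\begin{theorem}[\cite{Mo}]\label{FLAT}
There exist $\sigma$, $\alpha$, $C>0$, depending only on $n$ and $s$, with the following property. Let $E\subseteq\R^n$ with $0\in\partial E$. Assume that $H^0_E\ge-1$ at the points of $\partial E\cap B_1$ with an interior tangent ball, and that $H^0_E\le1$ at those with an exterior tangent ball. Assume also that, for some unit vector $\nu$,
$$B_1\cap\{x\cdot\nu<-\sigma\}\subseteq E\cap B_1\subseteq\{x\cdot\nu<\sigma\}.$$
Then, in $B_{1/4}$, the set $\partial E$ is the graph in direction $\nu$ of a function with $C^{1,\alpha}$ norm at most $C$.
\end{theorem}

\begin{theorem}[Theorem 1.1 in \cite{FV}]\label{FVth}
If $E\subseteq\R^n$ is $s$-minimal in $B_1$ and $\partial E\cap B_1$ is locally a Lipschitz graph, then $\partial E\cap B_1$ is of class $C^\infty$.
\end{theorem}

Let $E$ be $s$-minimal in $\HH^n$, and regard it as a subset of $\R^n$. Let $x\in\partial E\cap B_{1/2}(e_n)$ have a tangent ball from either side. By \eqref{freeze} and Lemma~\ref{EL}, both $H_E(x)$ and $H_E^0(x)$ exist, and
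$$\big|H_E(x)-a(0)\,x_n^{s-n}H^0_E(x)\big|\le C.$$
A dilation by $1/r$ multiplies $H^0$ by $r^s$. So Lemma~\ref{EL} provides $r_0=r_0(n,s)\in(0,1/2)$ such that
\begin{equation}\label{use}
\begin{split}
&\text{if $e_n\in\partial E$ and $r\le r_0$, then $(E-e_n)/r$ satisfies}\\
&\text{the curvature assumptions of Theorem~\ref{FLAT}.}
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{GRAPH}]
By Proposition~\ref{LIP}, only the $C^{1,\alpha}$ regularity is left. Fix $z\in\partial E$. The function $\log|x|-v(x/|x|)$ is Lipschitz near $z$, and there its derivative in the direction $z/|z|$ is bounded below by a positive constant. So $E$ is a Lipschitz subgraph near $z$, in that direction. After a horizontal translation and a dilation, we may suppose that $z=e_n$.

Along a sequence $r\to0$, the sets $E_r:=(E-e_n)/r$ converge, locally uniformly as subgraphs, to the subgraph $E_0$ of a Lipschitz function. We check that $E_0$ is $s$-minimal in $\R^n$.

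The set $E_r$ is a minimizer for the kernel $J_r(x,y):=a(0)^{-1}r^{n+s}J(e_n+rx,e_n+ry)$. By \eqref{J},
$$J_r(x,y)=\big(1+O(\sqrt r)\big)|x-y|^{-n-s}\qquad\text{for }x,y\in B_{1/\sqrt r}.$$
For $x$ in a fixed ball $B_R$, the integrals of both kernels over $\{|y|>1/\sqrt r\}$ are $O(r^{s/2})$. Hence, for the Euclidean $s$-perimeter and all $F$ equal to $E_r$ outside $B_R$,
$$\Per_s(E_r,B_R)\le(1+o(1))\Per_s(F,B_R)+o(1),$$
uniformly in $F$. Passing to the limit as in \eqref{closure}, we obtain the minimality of $E_0$.

By Theorem~\ref{FVth}, $\partial E_0$ is smooth. So, for some small $\rho>0$, the set $E_0/\rho$ satisfies the flatness assumption of Theorem~\ref{FLAT} with $\sigma/4$ in place of $\sigma$ and $B_2$ in place of $B_1$. Then $E_r/\rho$ satisfies that assumption for small $r$ in our sequence. By \eqref{use}, $\partial E$ is of class $C^{1,\alpha}$ near $z$. As $v$ is Lipschitz, the radial direction is transversal to $\partial E$, and so $v\in C^{1,\alpha}_{\rm loc}(S^{n-1}_+)$.
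\end{proof}

\begin{proof}[Proof of Theorem~\ref{BDRY}]
By \eqref{span}, $\partial E$ accumulates at infinity only on $\partial D$. Let $z^j\in\partial E$ converge to $\xi\in\partial D$, and let $\nu\in\R^{n-1}\times\{0\}$ be the outer normal of $D$ at $\xi$. We claim that
\begin{equation}\label{normal}
\begin{split}
&\text{for large $j$, $\partial E$ is of class $C^{1,\alpha}$ near $z^j$,}\\
&\text{and its outer normal at $z^j$ converges to $\nu$.}
\end{split}
\end{equation}
It is enough to prove this along a subsequence of any given subsequence.

Let $\Psi_j$ be the composition of a horizontal translation and a dilation which takes $z^j$ to $e_n$. Let $E_j:=\Psi_j(E)$ and $D_j:=\Psi_j(D)$. Since $D$ is of class $C^1$, along a subsequence there is $b\in[-\infty,\infty]$ with the following property. Every compact subset of $\R^{n-1}\cap\{x\cdot\nu<b\}$ eventually lies in $D_j$, and every compact subset of $\R^{n-1}\cap\{x\cdot\nu>b\}$ eventually lies outside $\overline{D_j}$.

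Each compact subset of $\HH^n\cap\{x\cdot\nu<b\}$ is contained in a half-ball $\Delta^+$ with $\overline\Delta\subset\{x\cdot\nu<b\}$. By Corollary~\ref{HULL}, it eventually lies in $E_j$. Likewise, compact subsets of $\HH^n\cap\{x\cdot\nu>b\}$ eventually lie outside $\overline{E_j}$. Since $e_n\in\partial E_j$, we must have $b=0$.

By \eqref{use}, Theorem~\ref{FLAT} then applies to $(E_j-e_n)/r_0$ for large $j$. The resulting graphs are bounded in $C^{1,\alpha}$ and tend to zero uniformly, so their gradients tend to zero. This proves \eqref{normal}.

Now suppose, after a rigid motion, that $\xi=0$ and $\nu=e_1$. Consider the box $(-\delta,\delta)\times\mathcal Q$, where $\mathcal Q:=(-\delta',\delta')^{n-2}\times(0,\delta')$ and $\delta'\ll\delta\ll1$. By \eqref{span}, its face $\{x_1=-\delta\}$ lies in $E$, and its face $\{x_1=\delta\}$ lies outside $\overline E$. By \eqref{normal}, $\partial E$ is of class $C^1$ in the box, and its outer normal has positive first component. Hence each segment parallel to $e_1$ joining the two faces crosses $\partial E$ exactly once.

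So, in the box, $\partial E$ is the graph of a function $u\in C^1(\mathcal Q)$. By \eqref{span}, $u$ extends continuously to $\{x_n=0\}$, where its graph is $\partial D$. By \eqref{normal}, $\nabla u$ extends continuously too, with $\partial_nu=0$ on $\{x_n=0\}$. This completes the proof.
\end{proof}

\appendix

\section{Properties of the kernel}\label{APP}

We derive here the facts about $K$ used above from standard heat kernel estimates.

\begin{lemma}\label{A1}
Let $M$ be non-amenable and of bounded geometry. Then \eqref{iso} and \eqref{omega} hold. Moreover, if $s<1$,
\begin{equation}\label{lower}
K(x,y)\ge c\,d(x,y)^{-n-s}\qquad\text{whenever }d(x,y)\le1.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{iso}, it is enough to have $P(A)\ge c\vol(A)$ for all bounded sets, and $P(A)\ge c\vol(A)^{(n-s)/n}$ for those of small volume. If $s=1$, the first inequality is non-amenability and the second is a standard consequence of bounded geometry (see \cite{He}). So let $s<1$.

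The heat kernel has total mass one. By \cite{LY}, for $t\le T$,
$$p_t(x,y)\le C_T\,t^{-n/2}e^{-d(x,y)^2/(5t)},\qquad\text{and}\qquad p_t(x,y)\ge c_T\,t^{-n/2}\ \text{ if }d(x,y)^2\le t.$$
Integrating the second bound over $d(x,y)^2\le t\le2d(x,y)^2$ gives \eqref{lower}. Since geodesic balls of radius $r$ have volume at most $Cr^ne^{Cr}$, the first bound gives $\int_Md(x,y)p_t(x,y)\,d\vol(y)\le C_T\sqrt t$. Thus
$$\omega(R)\le\int_0^T\min\Big\{1,\frac{C_T\sqrt t}R\Big\}\frac{dt}{t^{1+s/2}}+\frac2s\,T^{-s/2}.$$
The choice $T=1$ proves the first part of \eqref{omega}. Letting $R\to\infty$ and then $T\to\infty$ proves the second.

By Cheeger's inequality, the bottom $\lambda_M$ of the spectrum of $-\Delta$ is positive. Hence
$$P(A)=\int_0^\infty\big(\vol(A)-\langle e^{t\Delta}\chi_A,\chi_A\rangle\big)\frac{dt}{t^{1+s/2}}\ge\vol(A)\int_0^\infty\frac{1-e^{-\lambda_Mt}}{t^{1+s/2}}\,dt.$$
Finally, let $\vol(A)$ be small. Then there is $\rho=C\vol(A)^{1/n}\le1$ such that every geodesic ball of radius $\rho$ has volume at least $2\vol(A)$. By \eqref{lower},
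$$P(A)\ge c\,\rho^{-n-s}\vol(A)^2\ge c\vol(A)^{\frac{n-s}n}.\qedhere$$
\end{proof}

\begin{lemma}\label{A2}
In $\HH^n$ we have $K(x,y)=k(d(x,y))$, where $r^{n+s}k(r)$ extends to a positive, locally Lipschitz function on $[0,\infty)$. Moreover, \eqref{shift} holds.
\end{lemma}

\begin{proof}
The heat kernel is a positive decreasing function $p_t(r)$ of the distance. Fix $R>0$. The small time expansion (see \cite{Ch}) gives, for $N$ large, $t\le1$ and $r\le R$,
$$p_t(r)=t^{-n/2}e^{-r^2/(4t)}\sum_{j=0}^Nu_j(r)\,t^j+w(t,r).$$
Here the $u_j$ are smooth, $u_0(0)>0$ and $|w|+|\partial_rw|\le Ct$. For $t\ge1$, the functions $p_t$ and $\partial_rp_t$ are uniformly bounded. So, with a Lipschitz function $k_0$ on $[0,R]$,
$$r^{n+s}k(r)=\sum_{j=0}^Nu_j(r)\,r^{2j}I_j(r)+r^{n+s}k_0(r),\qquad I_j(r):=\int_0^{r^{-2}}\tau^{j-1-\frac{n+s}2}e^{-\frac1{4\tau}}\,d\tau.$$
Since $n+s$ is not an integer, $I_j\le C(1+r^{n+s-2j})$. Also, $|I_j'|\le Cr^{n+s-2j-1}$. So each $r^{2j}I_j$ has bounded derivative. As $r\to0$, the expression above tends to $u_0(0)I_0(0^+)>0$. This proves the first claim.

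Now let $\gamma:=d(x,\tilde x)\le\delta/2$. As $k$ is decreasing, the integral in \eqref{shift} is at most
$$C\int_\delta^\infty\big(k(r-\gamma)-k(r+\gamma)\big)\sinh^{n-1}r\,dr.$$
After shifting the variable in each term, this is bounded by
$$C_\delta\,\gamma\,\Big(k(\delta/2)+\int_\delta^\infty k(r)\sinh^{n-1}r\,dr\Big).$$
The last integral is finite, since $\omega(\delta)<\infty$.
\end{proof}

\end{document}
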